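\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\wh}{\widehat}

\title[The number of factors in products of compact lines]{The number of factors and Banach spaces of\\ continuous functions on products of compact lines}
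\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_1,\dots,K_n$ be nonmetrizable compact lines and let $L_1,\dots,L_k$ be arbitrary compact lines, where $k<n$. We prove that $C(\prod_i K_i)$ is isomorphic neither to a subspace nor to a quotient of $C(\prod_j L_j)$. This answers a question of Korpalski; earlier results required the lines to be separable or of uncountable character. More precisely, for every nonmetrizable finite product $K$ of compact lines we find the least number of factors in a product $L$ of compact lines such that $C(K)$ is a subspace, or a quotient, of $C(L)$.

The theorem does not extend to subspaces of quotients: for a compact line $K$ built from a Countryman order, every $C(K^n)$ embeds into a quotient of $C(K^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Linear orders whose order topology is compact are known as compact lines. We ask whether the Banach space of continuous functions on a finite product of compact lines remembers the number of factors. The problem was posed by Korpalski \cite{Ko25}, in three parts.

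\begin{question}\label{q:main}
Let $K$ be a product of $n$ compact lines and $L$ a product of $k<n$ compact lines. Can $C(K)$ be isomorphic to $C(L)$? To a subspace of $C(L)$? To a quotient of $C(L)$?
\end{question}

For metrizable lines all three can happen, by the theorems of Miljutin \cite{Mi66} and of Bessaga and Pe\l czy\'nski \cite{BP60}. So the real question concerns the case where all factors of $K$ are nonmetrizable. Its topological counterpart was settled by Mart\'inez-Cervantes and Plebanek \cite{MCP19}: a product of $n$ compact lines cannot be mapped continuously onto a product of $n$ nonmetrizable compacta and one more infinite compactum.

Two cases of Question \ref{q:main} have been treated. Michalak \cite{Mi20} gave a negative answer when all the lines are separable and nonmetrizable, even for functions with values in separable Banach spaces; see \cite{KKM26} for an application. Korpalski \cite{Ko25} dealt with lines of uncountable character, using a derivative of Banach spaces that goes back to Semadeni \cite{Se60} and Candido \cite{Ca22}. His argument for surjections assumes that this derivative respects quotients, which fails for general Banach spaces, as Candido has since shown \cite[Section 3]{Ca26}. These results leave out first countable nonseparable lines, such as the lexicographic square or compact Aronszajn and Suslin lines, as well as general products of lines of different kinds.

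We answer all three parts of Question \ref{q:main} in the negative, in ZFC, for arbitrary nonmetrizable factors of $K$ and arbitrary factors of $L$ (Theorem \ref{thm:main}). As in Michalak's theorem, the functions on $L$ may take values in any separable Banach space. We also determine when metrizable factors count. If $K$ has $d\ge1$ nonmetrizable factors, then the least possible number of factors of $L$ is $d$ when all the remaining factors of $K$ are scattered of finite height, and $d+1$ otherwise (Corollary \ref{cor:exact}).

Our tools are introduced in Section \ref{sec:tools}. In Section \ref{sec:reductions} we cancel the factors of uncountable character, following the ideas of \cite{Se60,Ko25}. The main work, on first countable lines, is done in Section \ref{sec:main}. For embeddings we iterate a counting argument inspired by \cite{MCP19}. For surjections we show that certain measures concentrate on finitely many hyperplanes.

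In Section \ref{sec:remarks} we explain why two arguments are used: the natural common generalisation, to subspaces of quotients, is false (Theorem \ref{thm:countryman}). We also show there that the uncountable weights of the factors are isomorphic invariants, and we prove the statement on surjections from \cite{Ko25}.

\section{Preliminaries}

Banach spaces are real, and compact spaces are nonempty and Hausdorff. The symbols $X\simeq Y$, $X\hra Y$ and $Y\onto X$ mean that $X$ is isomorphic to $Y$, to a subspace of $Y$ and to a quotient of $Y$, respectively. For a compact space $S$, each of these relations passes from $X,Y$ to $C(S,X),C(S,Y)$; for quotients this follows from the Bartle--Graves theorem. We identify $C(S\times S',X)$ with $C(S,C(S',X))$.

Throughout, $E$ is a separable Banach space and $H=[0,\omega^\omega]$. Thus $H$ is a countable compact line whose Cantor--Bendixson derivatives $H^{(r)}$, $r<\omega$, are all nonempty. The double arrow space $\bS$ is a first countable nonmetrizable compact line. Unless stated otherwise, $L=L_1\times\dots\times L_k$ is a product of compact lines, and $L(j)$ is this product with $L_j$ omitted. The empty product is a point.

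By Singer's theorem (see \cite{He96}), $C(L,E)^*$ is the space of regular $E^*$-valued Borel measures of bounded variation, with $\|\mu\|=|\mu|(L)$. We write $\mu(F)=\int F\,d\mu$ whenever $F$ is a uniform limit of Borel simple functions. Then $|\mu(F)|\le\int\|F(z)\|\,d|\mu|(z)$.

In a linear order, an \emph{interval} is any convex set, a \emph{segment} is a set $[a,b]$ with $a<b$, and an \emph{initial set} is a downward closed set. Every initial set of a compact line is open or closed. We call a bounded Borel function \emph{$\omega$-continuous} if it is continuous on each closed separable subspace.

\begin{fact}\label{f:initial}
Let $I$ be an initial set of a compact line $P$.
\begin{enumerate}[(a)]
\item If $I$ has a countable cofinal subset and $P\sm I$ has a countable coinitial subset, then $1_I$ is the pointwise limit of a sequence of continuous functions $P\to[0,1]$.
\item Otherwise $1_I$ is $\omega$-continuous.
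\end{enumerate}
\end{fact}

\begin{proof}
Part (a) follows from Urysohn's lemma. For (b), assume by symmetry that $I$ has no countable cofinal subset. Then $I$ is open. If $D$ is separable, so is $D\cap I$. Hence $D\cap I=D\cap(\leftarrow,a]$ for some $a\in I$, and this set is clopen in $D$.
\end{proof}

\begin{fact}\label{f:support}
Any countably many measures from $C(L,E)^*$ are concentrated on one product $D$ of closed separable sets $D_j\sub L_j$. If $S$ is first countable and $S\ni y\mapsto\mu_y\in C(L,E)^*$ is weak$^*$ continuous, then $y\mapsto\mu_y(\varphi F)$ is continuous for all $F\in C(L,E)$ and all $\omega$-continuous $\varphi:L\to\bR$.
\end{fact}

\begin{proof}
For a Radon probability $\lambda$ on a compact line, the points $\min\{z:\lambda((\leftarrow,z])\ge r\}$, with $r\in(0,1)$ rational, meet every open interval of positive measure. Applied to the marginals of the variations, this gives the first assertion. The second can be checked along a convergent sequence. There $\varphi$ may be replaced by a continuous extension of $\varphi|D$.
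\end{proof}

\begin{fact}\label{f:omega1}
If a compact line $P$ is not first countable, then $P$ contains a copy of $[0,\omega_1]$ and $C([0,\omega_1])\hra C(P)$.
\end{fact}

\begin{proof}
Up to reversing the order, $P$ contains a continuous strictly increasing sequence $(p_\alpha)_{\alpha\le\omega_1}$. Extend functions from this set by interpolating on each $[p_\alpha,p_{\alpha+1}]$ with a fixed Urysohn function, and by constants below $p_0$ and above $p_{\omega_1}$.
\end{proof}

\begin{lemma}\label{l:c0}
Let $m\ge1$ and let $P_\gamma$, $\gamma<\theta$, be products of $m$ compact lines. Then the $c_0$-sum of the spaces $C(P_\gamma,E)$ is isomorphic to a complemented subspace of $C(P,E)$, for some product $P$ of $m$ compact lines.
\end{lemma}

\begin{proof}
Form the $i$th factor of $P$ from $[0,\theta]$ by inserting the $i$th factor of $P_\gamma$ between $\gamma$ and $\gamma+1$, for every $\gamma<\theta$. The sets $P_\gamma$ are then clopen and disjoint in $P$, so extension by zero embeds the $c_0$-sum into $C(P,E)$. A left inverse is given by
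\[F\mapsto\big(F|P_\gamma-F(\gamma,\dots,\gamma)\big)_{\gamma<\theta}.\]
It takes values in the $c_0$-sum, because the sets $P_\gamma\cup\{(\gamma,\dots,\gamma)\}$ converge to a point along any strictly increasing sequence of indices.
\end{proof}

\section{Grids, gaps and their basic properties}\label{sec:tools}

\subsection{Grids and step functions}
We measure the complexity of a function by the number of cuts needed to make it almost constant.

\begin{definition}
A \emph{grid of size $N$} on $L$ consists of chains of initial sets
\[\emptyset=I_{j,0}\sub I_{j,1}\sub\dots\sub I_{j,N}=L_j\qquad(j\le k).\]
The sets $I_{j,l}\sm I_{j,l-1}$ are its \emph{pieces}, and the points $\sup I_{j,l}\in L_j$ are its \emph{nodes} ($1\le l\le N$). Its \emph{cells} are the $N^k$ products of pieces, some of which may be empty. A \emph{step function} is a function constant on each cell of some grid. A grid is an \emph{$\eps$-grid for $F$} if $\|F(z)-F(z')\|\le\eps$ whenever $z,z'$ lie in the same cell.
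\end{definition}

By compactness, each $F\in C(L,E)$ has an $\eps$-grid for every $\eps>0$. Grids of sizes $N$ and $N'$ have a common refinement of size $N+N'$. An interval of $L_j$ containing no node lies in a single piece. The next lemma is a version of Helly's selection principle.

\begin{lemma}\label{l:helly}
Let $\Omega\sub\omega_1$ be uncountable, let $F_\alpha$, $\alpha\in\Omega$, belong to the unit ball of $C(L,E)$, and let $\eps>0$. There are an ultrafilter $\cU$ on $\Omega$ without countable members and a step function $G$ with $\|G\|\le1$ such that
\[\big|\lim_{\cU}\mu(F_\alpha)-\mu(G)\big|\le\eps\|\mu\|\quad\text{for all }\mu\in C(L,E)^*.\]
\end{lemma}

\begin{proof}
Approximate each $F_\alpha$ within $\eps$ by a step function $G_\alpha$ with values in a fixed countable dense subset of the unit ball of $E$. For uncountably many $\alpha$, the grids $(I^\alpha_{j,l})$ have the same size and the functions $G_\alpha$ have the same values on corresponding cells (assign $0$ to empty cells). Take $\cU$ containing this set of indices, and put
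\[I_{j,l}=\big\{z\in L_j:\{\alpha:z\in I^\alpha_{j,l}\}\in\cU\big\}.\]
This is a grid. Let $G$ take the common values on its cells.

A nonempty compact subset of $I_{j,l}$ has a maximum, so it is contained in $I^\alpha_{j,l}$ for $\cU$-almost all $\alpha$. The same holds for the complements. By regularity, $\lim_\cU\lambda(I^\alpha_{j,l}\triangle I_{j,l})=0$ for every positive Radon measure $\lambda$ on $L_j$. Hence $\lim_\cU\mu(G_\alpha)=\mu(G)$.
\end{proof}

\subsection{Large families and gaps}
The following notion will be our way of using nonmetrizability.

\begin{definition}
A family $\cA$ of segments of a compact line is \emph{small} if some countable set meets all its members, and \emph{large} otherwise. We write $\cA|U=\{s\in\cA:s\sub U\}$. An open interval is \emph{large} if the family of all segments contained in it is large.
\end{definition}

A countable union of small families is small. Every nonmetrizable compact line is large. Indeed, suppose that a countable set meets all segments, and add to it the immediate neighbours of its points. Now it meets every segment at least twice, so countably many Urysohn functions separate the points of the line.

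Below, $M$ is a countable elementary submodel of a sufficiently large fragment of the universe; see \cite{Do88}. For a compact line $P\in M$ put $P_M=\overline{P\cap M}$.

\begin{definition}
A \emph{gap} of $P$ is a segment $[a,b]$ which is disjoint from $M$ and has $a,b\in P_M$.
\end{definition}

In this situation $a$ is a limit of points of $M$ from the left, and $b$ from the right. So a gap is a maximal interval disjoint from $M$. Distinct gaps are disjoint, and a gap meets $P_M$ only in its endpoints.

\begin{lemma}\label{l:gaps}
Let $P\in M$ be a first countable compact line, and let $\cA\in M$ be a family of its segments.
\begin{enumerate}[(a)]
\item $\cA$ is large if and only if it has a member disjoint from $M$.
\item Every segment disjoint from $M$ is contained in a gap. If the segment lies in an open interval $V\in M$, then so does the gap.
\item Suppose that a gap $[a,b]$ contains a member of $\cA$. For every $u\in P\cap M$ with $u<a$ there is $v\in M\cap(u,a)$ such that $\cA|(u,v)$ is large. The symmetric statement holds at $b$.
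\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $P\cap M$ is countable. Conversely, if $\cA$ is small, then a countable set witnessing this belongs to $M$, and is therefore a subset of $M$.

(b) Let $[a_0,b_0]$ miss $M$ and put $a=\sup(M\cap(\leftarrow,a_0))$. If $a\in M$, then $M$ includes a countable coinitial subset of $(a,\rightarrow)$. So $M$ meets $(a,a_0]$, which is impossible. Define $b\notin M$ symmetrically; then $[a,b]$ is a gap. The second assertion holds because the endpoints of $V$ belong to $M$.

(c) Let $w$ be the supremum of all $v\ge u$ for which $\cA|(u,v)$ is small. Then $w\in M$, and $\cA|(u,w)$ is small by first countability. By (a), we cannot have $w>b$. Thus $w<a$, and any $v\in M\cap(w,a)$ works.
\end{proof}

\begin{corollary}\label{c:split}
A large family $\cA$ of segments of a first countable compact line contains disjoint segments $s_1<s_2<\dots$ with a large open interval between any two of them.
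\end{corollary}

\begin{proof}
Take $M$ containing the line and $\cA$. By Lemma \ref{l:gaps}, with (c) applied repeatedly, there are disjoint open intervals $U_1<U_2<\dots$ with every $\cA|U_t$ large. Choose $s_t\in\cA|U_{2t}$.
\end{proof}

\section{First reductions}\label{sec:reductions}

In this section we cancel a factor $[0,\omega_1]$ against one factor of $L$.

\subsection{Embeddings}
The next lemma is a direct form of the derivative argument of \cite{Se60,Ca22,Ko25}. Jump operators like the one in its proof appear in \cite{Mi20} and \cite{Ko25}.

\begin{lemma}\label{l:red-emb}
Let $k\ge2$ and let $X$ be a Banach space. If $C([0,\omega_1],X)\hra C(L)$, then $X\hra C(L')$ for a product $L'$ of $k-1$ compact lines.
\end{lemma}

\begin{proof}
Let $R(L)$ be the uniform closure of the real step functions on $L$. The algebra generated by the initial sets of $L_i$ is generated by a chain, so its Stone space is a compact line. Hence $R(L(j))$ is isometric to the space of continuous functions on a product of $k-1$ compact lines.

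Let $G$ be a step function, let $j\le k$, and let $I\ne\emptyset,L_j$ be an initial set of $L_j$. Put
\[J_{j,I}G=G|_{z_j=b}-G|_{z_j=a}\in R(L(j)),\]
where $a\in I$ is sufficiently large and $b\in L_j\sm I$ is sufficiently small. This is zero unless $I$ belongs to the grid of $G$. Therefore $J=(J_{j,I})_{j,I}$ extends to a bounded operator from $R(L)$ into a $c_0$-sum of spaces $R(L(j))$. Changing one coordinate at a time, we see that each $z\in L$ has a neighbourhood on which $|G-G(z)|\le k\|JG\|$. A partition of unity now gives
\begin{equation}\label{e:dist}
\operatorname{dist}(G,C(L))\le k\|JG\|,
\end{equation}
and this extends to all $G\in R(L)$ by density.

Let $T:C([0,\omega_1],X)\to C(L)$ be an operator with $\|Tf\|\ge\|f\|$ for all $f$. Given $x\in X$, put $F_\alpha=T(1_{(\alpha,\omega_1]}x)$. For $\mu\in C(L)^*$ the limit $\lim_{\alpha\to\omega_1}\mu(F_\alpha)$ exists, being the mass at $\omega_1$ of the measure $f\mapsto\mu(T(fx))$. In particular, $Ux(z)=\lim_\alpha F_\alpha(z)$ defines a bounded operator $U:X\to\ell_\infty(L)$. Lemma \ref{l:helly}, applied for every $\eps$, shows that $Ux\in R(L)$ and that $\mu(Ux)=\lim_\alpha\mu(F_\alpha)$ for all $\mu$.

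Suppose that $F\in C(L)$ and $\|Ux-F\|<d$. By the Hahn--Banach theorem, for every $\beta<\omega_1$ some convex combination of the $F_\alpha$, $\alpha>\beta$, is at distance less than $d$ from $F$. Take two such combinations $T(gx)$ and $T(g'x)$, with all indices of the second above those of the first. Then $\|g-g'\|=1$, so $\|x\|<2d$. By \eqref{e:dist} we get $\|x\|\le2k\|JUx\|$. Thus $JU$ is an embedding, and Lemma \ref{l:c0} completes the proof.
\end{proof}

\subsection{Surjections}
Here the induction works better with a dual notion, which makes sense for noncompact spaces.

\begin{definition}
Let $S$ be a nonempty topological space and $X$ a Banach space. A bounded weak$^*$ continuous map $S\ni y\mapsto\mu_y\in X^*$ is an \emph{$\ell_1$-map} if there is $c>0$ such that $\|\sum_ya_y\mu_y\|\ge c\sum_y|a_y|$ for all finitely supported families of reals $(a_y)$.
\end{definition}

We always rescale a given $\ell_1$-map so that $\|\mu_y\|\le1$. A surjection $Q:X\to C(S)$ gives the $\ell_1$-map $y\mapsto Q^*\delta_y$. If $Y\onto X$, then an $\ell_1$-map into $X^*$ gives one into $Y^*$.

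We use the $\omega$-continuous completion $\wh P$ of a compact line $P$, introduced in \cite{Ko25}. It is obtained by inserting a new point immediately before each $p$ such that $(\leftarrow,p)$ has no countable cofinal subset, and symmetrically on the right. In the compact line $\wh P$ the old points have countable character. A new point has an immediate neighbour on one side and uncountable character on the other. Put $\wh L=\prod_j\wh L_j$.

\begin{lemma}\label{l:red-sur}
Let $S$ be first countable, and suppose that there is an $\ell_1$-map $[0,\omega_1)\times S\to C(L,E)^*$. Let $Y$ be the $c_0$-sum of the spaces $C(\wh L(j),E)$, taken over all pairs $(j,q)$ with $j\le k$ and $q\in\wh L_j\sm L_j$. Then there is an $\ell_1$-map $S\to Y^*$.

In particular, if $k\ge2$, there is an $\ell_1$-map $S\to C(L',E)^*$ for a product $L'$ of $k-1$ compact lines.
\end{lemma}

\begin{proof}
By Fact \ref{f:initial}(b), the inclusion $L\sub\wh L$ is continuous on every product of closed separable sets. By Fact \ref{f:support}, we can thus push measures forward to $\wh L$, and this operation is linear, isometric and weak$^*$ sequentially continuous. Since $[0,\omega_1)\times S$ is first countable, we obtain an $\ell_1$-map $(\alpha,y)\mapsto\mu_{\alpha,y}\in C(\wh L,E)^*$, with some constant $c$. All the variations $|\mu_{\alpha,y}|$ vanish on the hyperplanes
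\[\Pi_{j,q}=\{z\in\wh L:z_j=q\},\qquad q\in\wh L_j\sm L_j.\]

Continuous real functions on $[0,\omega_1)$ are eventually constant. So there are functionals $\mu_y$ such that, for each $y$ and each $F\in C(\wh L,E)$, we have $\mu_y(F)=\mu_{\alpha,y}(F)$ for all large $\alpha$. One $\alpha$ serves countably many $y$, hence $y\mapsto\mu_y$ is weak$^*$ continuous. Define
\[\nu_y=(\mu_y|\Pi_{j,q})_{j,q}\in Y^*.\]
Then $\|\nu_y\|\le k$. The indicator of $\Pi_{j,q}$ is $\omega$-continuous, so $y\mapsto\nu_y$ is weak$^*$ continuous by Fact \ref{f:support}.

For the lower estimate, let $(a_y)$ be finitely supported with $\sum|a_y|=1$. Put $\sigma_\alpha=\sum a_y\mu_{\alpha,y}$ and $\sigma=\sum a_y\mu_y$. The measures $\sigma_\alpha$ are $2c$-separated, so $\|\sigma_\alpha-\sigma\|\ge c$ for all but at most one $\alpha$. For these $\alpha$ choose $F_\alpha$ in the unit ball with $(\sigma_\alpha-\sigma)(F_\alpha)>c/2$. By continuity and the pressing down lemma, there are $\alpha_0<\omega_1$ and an uncountable set $\Omega\sub\omega_1$ such that
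\[(\sigma_\gamma-\sigma)(F_\alpha)>c/2\quad\text{whenever }\alpha\in\Omega\text{ and }\alpha_0<\gamma\le\alpha.\]
Lemma \ref{l:helly} gives a step function $G$ with $\|G\|\le1$ and $(\sigma_\gamma-\sigma)(G)\ge c/4$ for all $\gamma>\alpha_0$.

We now modify each set $I$ in the grid of $G$. If $I$ has no countable cofinal subset, add its supremum to it. If the complement of $I$ has no countable coinitial subset, remove the maximum from $I$. In both cases the point concerned is new, and the resulting set is clopen. Inclusions are preserved, because no new point has uncountable character on both sides. Let $G'$ take the values of $G$ on the corresponding cells of the modified grid, with $0$ assigned to empty cells.

Then $\|G'\|\le1$, and $G'=G$ outside finitely many hyperplanes $\Pi_{j,q}$. By Fact \ref{f:initial}(a), $G'$ is the pointwise limit of a bounded sequence of continuous functions. Hence $\sigma_\gamma(G)=\sigma_\gamma(G')=\sigma(G')$ for large $\gamma$, and
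\[\frac c4\le\sigma(G'-G)\le2\sum_{j,q}|\sigma|(\Pi_{j,q})=2\Big\|\sum_ya_y\nu_y\Big\|.\]
The last assertion of the lemma follows from Lemma \ref{l:c0}.
\end{proof}

\section{Calculating the number of factors}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $K$ be a product of $n\ge1$ nonmetrizable compact lines, and let $L$ be a product of $k$ arbitrary compact lines.
\begin{enumerate}
\item If $k<n$ and $E$ is a separable Banach space, then $C(K)$ is isomorphic neither to a subspace nor to a quotient of $C(L,E)$.
\item If $k\le n$, then $C(K\times[0,\omega^\omega])$ is isomorphic neither to a subspace nor to a quotient of $C(L)$.
\end{enumerate}
\end{theorem}

This determines the optimal number of factors for every nonmetrizable product.

\begin{corollary}\label{cor:exact}
Let $K$ be a finite product of compact lines, exactly $d\ge1$ of which are nonmetrizable. Put $d'=d$ if all the metrizable factors are scattered of finite height, and $d'=d+1$ otherwise. The following are equivalent:
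\begin{enumerate}[(i)]
\item $k\ge d'$;
\item $C(K)\simeq C(L)$ for some product $L$ of $k$ compact lines;
\item $C(K)\hra C(L)$ for some product $L$ of $k$ compact lines;
\item $C(L)\onto C(K)$ for some product $L$ of $k$ compact lines.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $K=K_1\times\dots\times K_d\times P$ with $P$ metrizable. If $d'=d+1$, then $P$ contains a copy of $H$, so $C(H)$ is complemented in $C(P)$ by Borsuk's extension theorem. Hence Theorem \ref{thm:main} shows that each of (iii), (iv) implies (i): use part (2) if $d'=d+1$, and part (1) if $d'=d$.

It remains to prove (ii) for $k=d'$, as we may add one-point factors. The space $P$ is homeomorphic to an ordinal, or else $C(P)\simeq C([0,1])$ by \cite{Mi66}. So $d+1$ factors always suffice. Let $d'=d$. If $P$ is finite, then $P\times K_1$ is a compact line. Otherwise $C(P)\simeq c_0$ by \cite{BP60}. Then $C(P\times K_1)\simeq C(K_1')$, where $K_1'$ consists of $\omega$ consecutive copies of $K_1$ followed by a point.
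\end{proof}

In view of Section \ref{sec:reductions}, the essential case of Theorem \ref{thm:main} is that of first countable lines. In the next two lemmas $K_1,\dots,K_n$, $n\ge1$, are first countable nonmetrizable compact lines, and $K=K_1\times\dots\times K_n$. We start with embeddings. The comparison of the number of cells with the number of tuples is adapted from \cite{MCP19}.

\begin{lemma}\label{l:emb}
If $k=n$, then $C(K\times H)$ does not embed into $C(L)$.
\end{lemma}

\begin{proof}
Suppose that an operator $T:C(K\times H)\to C(L)$ satisfies $\|f\|\le\|Tf\|\le C\|f\|$. By a \emph{bump of rank $p$} we mean a tensor product $w=w_1\otimes\dots\otimes w_{n+1}$ of continuous $[0,1]$-valued functions on $K_1,\dots,K_n,H$, such that
\begin{itemize}
\item for $i\le n$, the function $w_i$ equals $1$ on a large open interval $V_i$;
\item $w_{n+1}$ is the indicator of a clopen set $W$ meeting $H^{(p)}$.
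\end{itemize}
Let $w[i,g]$ denote $w$ with the factor $w_i$ replaced by $g$.

\begin{claim}\label{cl:bump}
For every bump $w$ of rank $p+1$ there is a bump $f_1\otimes\dots\otimes f_{n+1}$ of rank $p$ such that $f_i\le w_i$ for all $i$ and
\[\min_{i\le n+1}\big|T(w[i,f_i])(z)\big|\le1/2\quad\text{for all }z\in L.\]
\end{claim}

For $i\le n$ and each segment $s=[a,b]\sub V_i$, choose a continuous $g_s:K_i\to[0,1]$ equal to $0$ on $(\leftarrow,a]$ and to $1$ on $[b,\rightarrow)$. There is $N$ such that, for every $i\le n$, the segments $s$ for which $T(w[i,g_s])$ has a $\frac18$-grid of size $N$ form a large family. Take $s_1<s_2<\dots$ from this family as in Corollary \ref{c:split}, and put $f_{i,t}=g_{s_{2t-1}}-g_{s_{2t}}$. For fixed $i$, these functions take values in $[0,1]$ and have disjoint supports contained in $V_i$. Each equals $1$ on a large open interval, and each $T(w[i,f_{i,t}])$ has a $\frac14$-grid of size $2N$.

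Fix an integer $q>(3nN)^n(4C)^{n+1}$. Let $f_{n+1,t}$, $t\le q$, be the indicators of disjoint clopen subsets of $W$ meeting $H^{(p)}$. The $q$ functions $T(w[n+1,f_{n+1,t}])$ have a common $\frac14$-grid; let $m$ be its size. From now on let $t\le m$ for $i\le n$, and $t\le q$ for $i=n+1$. All the functions $F_{i,t}=T(w[i,f_{i,t}])$ then have a common $\frac14$-grid of size $3nNm$. Choose one point in each of its nonempty cells.

By disjointness of supports, $\sum_t|F_{i,t}(z)|\le C$ for all $i$ and $z$. So for a given $z$ there are at most $(4C)^{n+1}$ tuples $(t_1,\dots,t_{n+1})$ with $\min_i|F_{i,t_i}(z)|>\frac14$. There are $m^nq$ tuples in total, and
\[m^nq>(3nNm)^n(4C)^{n+1}.\]
Hence some tuple satisfies $\min_i|F_{i,t_i}|\le\frac14$ at all the chosen points, and so $\min_i|F_{i,t_i}|\le\frac12$ everywhere. Taking $f_i=f_{i,t_i}$ proves the claim.

\medskip
Fix an integer $r>2(n+1)C$. The function $w^0=1$ is a bump of rank $r$. Applying Claim \ref{cl:bump} $r$ times, we obtain bumps $w^1,\dots,w^r$ and functions $u^p_i$ such that
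\[w^p\le u_i^p\le w^{p-1}\quad\text{and}\quad\min_{i\le n+1}|Tu^p_i|\le1/2\qquad(1\le p\le r).\]
For fixed $i$, the functions $u^p_i-w^p$ are nonnegative and their sum is at most $w^0-w^r\le1$. Therefore $\sum_p|T(u_i^p-w^p)(z)|\le C$ for every $z\in L$, and
\[\sum_{p=1}^r|Tw^p(z)|\le\sum_{p=1}^r\Big(\frac12+\sum_{i=1}^{n+1}|T(u^p_i-w^p)(z)|\Big)\le\frac r2+(n+1)C<r.\]
This is impossible, since $\|w^1+\dots+w^r\|=r$.
\end{proof}

For surjections, we look for a cube in $K$ whose edges in different directions give measures concentrated on different hyperplanes of $L$.

\begin{lemma}\label{l:sur}
Assume that $k<n$, or that $k=n$ and $E=\bR$. Then there is no $\ell_1$-map $K\times H\to C(L,E)^*$.
\end{lemma}

\begin{proof}
Suppose that $x\mapsto\mu_x$ is such a map, with constant $c$, and put $\eps=c/(n+1)$.

A \emph{box} is a nonempty set $V=V_1\times\dots\times V_n\times W$, where the $V_i\sub K_i$ are open intervals and $W\sub H$ is clopen. For $i\le n$ and $\lambda\ge0$, let $\cA_i(V,\lambda)$ consist of those segments $[a,b]\sub V_i$ that have a \emph{witness}. By this we mean a function $F$ in the unit ball of $C(L,E)$ such that
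\[\mu_{x'}(F)-\mu_x(F)\ge\lambda\]
whenever $x,x'\in V$ differ only in the $i$th coordinate, $x_i\le a$ and $x'_i\ge b$.

Call $(V,\lambda_1,\dots,\lambda_n)$ \emph{$r$-admissible} if $W$ meets $H^{(r)}$ and all the families $\cA_i(V,\lambda_i)$ are large. For example, $(K\times H,0,\dots,0)$ is $r$-admissible for every $r<\omega$. Let $\Lambda_r$ be the supremum of $\sum_i\lambda_i$ over all $r$-admissible tuples. The sequence $(\Lambda_r)$ is nonincreasing and lies in $[0,2n]$, so $\Lambda_{r+1}>\Lambda_r-\eps$ for some $r$. Fix such an $r$ and an $(r+1)$-admissible tuple $(V,\lambda_1,\dots,\lambda_n)$ with
\begin{equation}\label{e:max}
\lambda_1+\dots+\lambda_n>\Lambda_r-\eps.
\end{equation}
Put $\cA_i=\cA_i(V,\lambda_i)$. The set $H_0=W\cap H^{(r)}$ is infinite.

Take a countable elementary submodel $M$ containing the lines, the space $E$, the map $\mu$ and this tuple. All points and all clopen subsets of $H$ belong to $M$. Put $L_M=\prod_j(L_j)_M$. We regard the lines $L_j$ as pairwise disjoint.

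\begin{claim}\label{cl:choice}
For $i\le n$ there are a gap $[a_i,b_i]\in\cA_i$, a witness $F_i$ for it and a $\frac12$-grid for $F_i$, with the following property. If $\Gamma_i$ is the finite set of all gaps of $L_1,\dots,L_k$ containing a node of this grid, then $\Gamma_1,\dots,\Gamma_n$ are pairwise disjoint.
\end{claim}

We proceed by induction on $i$. In $M$, choose a function assigning to each $s\in\cA_i$ a witness and a $\frac12$-grid for that witness. For some $N$, the family $\cB\in M$ of those $s$ whose grid has size $N$ is large. For $s\in\cB$ let $p(s)\in\prod_jL_j^N$ list the nodes. The sets
\[\{p(s):s\in\cB,\ s\cap D=\emptyset\},\qquad D\sub K_i\text{ countable},\]
form a filter base in a compact space. By elementarity, this filter base has a cluster point in $M$. The coordinates of that point lie outside the finitely many closed sets from $\Gamma_1\cup\dots\cup\Gamma_{i-1}$, because gaps miss $M$. Taking $D=K_i\cap M$, we find $s\in\cB$ disjoint from $M$ whose nodes also lie outside these sets. By Lemma \ref{l:gaps}(b), $s$ is contained in a gap $[a_i,b_i]\sub V_i$. The witness for $s$ is also a witness for this gap, which proves the claim.

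\medskip
For the next two claims fix $i\le n$. Let $x,x'\in\prod_l\{a_l,b_l\}\times H_0$ differ only in the $i$th coordinate, with $x_i=a_i$ and $x_i'=b_i$. Put $\nu=\mu_{x'}-\mu_x$.

\begin{claim}\label{cl:upper}
$\|\nu\|\le\lambda_i+\eps$.
\end{claim}

Otherwise $\nu(F)>\lambda'>\lambda_i+\eps$ for some rational $\lambda'$ and some $F$ in the unit ball. The inequality $\mu_{y'}(F)-\mu_y(F)>\lambda'$ then holds for all $y$ near $x$ and $y'$ near $x'$. So $F$ witnesses $[a_i,b_i]\in\cA_i(V',\lambda')$ for a box $V'\sub V$, $V'\in M$, chosen as follows.
\begin{itemize}
\item $V_i'=(u,v)$, where $u<a_i$ and $v>b_i$ are points of $M$ close to $a_i$ and $b_i$.
\item For $l\ne i$, the interval $V_l'\in M$ lies in a small neighbourhood of $x_l$, and $\cA_l|V_l'$ is large. It exists by Lemma \ref{l:gaps}(c).
\item $W'$ is a small clopen neighbourhood of the last coordinate of $x$.
\end{itemize}
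The family $\cA_i(V',\lambda')$ belongs to $M$ and contains a gap, so it is large. For $l\ne i$, the family $\cA_l(V',\lambda_l)$ includes $\cA_l|V'_l$, so it is large too. Finally, $W'$ meets $H^{(r)}$. Thus $\Lambda_r\ge\lambda'+\sum_{l\ne i}\lambda_l$, contrary to \eqref{e:max}.

\begin{claim}\label{cl:conc}
Let $Z_i$ be the set of points of $L_M$ having a coordinate in a gap from $\Gamma_i$. Then $|\nu|(L\sm Z_i)\le2\eps$.
\end{claim}

By Fact \ref{f:support} and elementarity, $\mu_y$ is concentrated on $L_M$ for every $y\in(K\times H)\cap M$. Both $x$ and $x'$ are limits of such points, so $\nu$ is concentrated on $L_M$.

Let $\Sigma$ be the $\sigma$-algebra generated by the sets $B=\prod_jI_j$, where $I_j\in M$ is an initial set of $L_j$. We check that $\nu$ vanishes on $\Sigma$. By Fact \ref{f:initial}, $1_B$ is the pointwise limit of a bounded sequence of $\omega$-continuous functions $\varphi_t\in M$. For $e\in E\cap M$, the function $g(y)=\mu_y(\varphi_te)$ belongs to $M$, and it is continuous on $K\times H$ by Fact \ref{f:support}. For each $\delta>0$ it has a $\delta$-grid with all nodes in $M$, and $x,x'$ lie in one cell of that grid. Hence $g(x)=g(x')$, that is, $\nu(\varphi_te)=0$. As $E\cap M$ is dense in $E$, we get $\nu(B)=0$. The sets $B$ include $L$ and are closed under finite intersections, so $\nu$ vanishes on $\Sigma$.

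For a node $p\in L_j$ of the grid for $F_i$, let $[p]$ be the interval of points that belong to the same initial sets from $M$ as $p$. If $[p]$ is not a singleton, it misses $M$. Hence either $[p]$ is a gap from $\Gamma_i$, or it contains at most one point of $(L_j)_M$. Moreover, every gap from $\Gamma_i$ has the form $[p]$.

Partition $L_j$ into the intervals $[p]$ and the finitely many complementary intervals. The latter contain no nodes. So each member of this partition that is not in $\Gamma_i$ meets $(L_j)_M$ within a single piece of the grid. Products of members of these partitions belong to $\Sigma$, since $M$ is countable.

It follows that $L_M\sm Z_i$ is a finite disjoint union of Borel sets $B$ such that $\nu(B)=0$ and $F_i$ has oscillation at most $\frac12$ on $B$. Subtracting a value of $F_i$ on $B$, we see that $|\int_BF_i\,d\nu|\le\frac12|\nu|(B)$. As $F_i$ is a witness,
\[\lambda_i\le\nu(F_i)\le\|\nu\|-\tfrac12|\nu|(L\sm Z_i).\]
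Claim \ref{cl:conc} now follows from Claim \ref{cl:upper}.

\medskip
For $h\in H_0$ consider the mixed difference
\[\tau_h=\sum_{y\in\prod_i\{a_i,b_i\}}(-1)^{|\{i:\,y_i=a_i\}|}\mu_{(y,h)}.\]
For each $i$, it is a signed sum of $2^{n-1}$ measures to which Claim \ref{cl:conc} applies. So for $Z=Z_1\cap\dots\cap Z_n$ we have $|\tau_h|(L\sm Z)\le n2^n\eps$.

Let $z\in Z$. For each $i\le n$, some coordinate $z_{j_i}$ lies in a gap from $\Gamma_i$. The indices $j_1,\dots,j_n$ are distinct, by Claim \ref{cl:choice} and because distinct gaps are disjoint. Thus $Z$ is empty if $k<n$. If $k=n$, then every coordinate of $z$ is an endpoint of a gap from $\bigcup_i\Gamma_i$, so $Z$ is finite.

Under either of our assumptions, the restrictions $\tau_h|Z$ form a bounded subset of a finite-dimensional space. As $H_0$ is infinite, there are $h\ne h'$ for which these restrictions are within $\eps$ of each other. Then
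\[2^{n+1}c\le\|\tau_h-\tau_{h'}\|\le(n2^{n+1}+1)\eps<2^{n+1}c,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Adding one-point factors, we may assume that $k=n-1$ in (1) and $k=n$ in (2). If (1) fails, then $C(K\times H)$ is a subspace or a quotient of $C(L,C(H,E))$. Here $C(H,E)$ is separable, and in particular $C(L,C(H,E))\hra C(L\times[0,1])$. So it suffices to rule out two situations:
\begin{enumerate}[(a)]
\item $C(K\times H)\hra C(L)$, where $k=n$;
\item $C(L,E)\onto C(K\times H)$, where $k=n-1$, or $k=n$ and $E=\bR$.
\end{enumerate}
Multiplying both $K$ and $L$ by $\bS^2$, we may assume that at least two factors of $K$ are first countable. Let $K'$ be the product of the first countable factors, and let $l$ be the number of the others. Then $k-l\ge1$.

In case (a), Fact \ref{f:omega1} gives $C([0,\omega_1]^l\times K'\times H)\hra C(L)$. Applying Lemma \ref{l:red-emb} $l$ times, we get $C(K'\times H)\hra C(L')$, where both $K'$ and $L'$ have $n-l$ factors. This contradicts Lemma \ref{l:emb}.

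In case (b), Fact \ref{f:omega1} gives an $\ell_1$-map $[0,\omega_1)^l\times K'\times H\to C(L,E)^*$. Applying Lemma \ref{l:red-sur} $l$ times, we get an $\ell_1$-map $K'\times H\to C(L',E)^*$, where $L'$ has $k-l$ factors. This contradicts Lemma \ref{l:sur}.
\end{proof}

\section{Remarks and problems}\label{sec:remarks}

\subsection{Remarks on Countryman orders}
Shelah \cite{Sh76} constructed in ZFC a linear order $A$ of size $\omega_1$ whose square, ordered coordinatewise, is a union of countably many chains $C_m$. Such an order is called Countryman. It contains no copy of $\omega_1$, of its reverse, or of an uncountable set of reals; see \cite[Section 5]{To84}.

Let $K$ be the family of initial sets of $A$, ordered by inclusion. This is a first countable nonmetrizable compact line, and its topology is the one inherited from $2^A$.

\begin{theorem}\label{thm:countryman}
For this line $K$ and every $n$, the space $C(K^n)$ is isomorphic to a subspace of a quotient of $C(K\times2^\omega)$, and also to a subspace of a quotient of $C(K^2)$.
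\end{theorem}

\begin{proof}
Being a subspace of a quotient is a transitive relation. The space $K$ is uncountable, compact and first countable, hence not scattered, so $C(2^\omega)\hra C(K)$. Since $2^\omega$ is homeomorphic to its square, it is enough to show that $C(K^2)$ embeds into a quotient of $C(K\times2^\omega)$.

Write $A$ as a continuous increasing union of countable sets $A_\alpha$, $\alpha<\omega_1$, with $A_0=\emptyset$. An \emph{$\alpha$-block} is a maximal interval of $A$ disjoint from $A_\alpha$. There are only countably many $\alpha$-blocks, because a set with one point in each of them embeds into $\bR$. We can therefore arrange that $A_{\alpha+1}$ includes a cofinal and coinitial subset of every $\alpha$-block.

Say that $x\in K$ \emph{splits} $B$ if both $B\cap x$ and $B\sm x$ are nonempty. Let $\rho(x)$ be the least $\alpha$ such that $x$ splits no $\alpha$-block. It exists because $x$ has a countable cofinal subset. The sets $K_\alpha=\{x:\rho(x)\le\alpha\}$ are closed. We have the following property.

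\begin{itemize}
\item[$(*)$] If $y\subsetneq y'$ and $y\cap A_\alpha=y'\cap A_\alpha$, then $\rho(y),\rho(y')\ge\alpha$. If moreover $\rho(y)=\rho(y')=\alpha$, then $y'\sm y$ is an $\alpha$-block.
\end{itemize}

Indeed, for $\beta<\alpha$ the interval $y'\sm y$ lies in a $\beta$-block and misses $A_{\beta+1}$. So it is neither coinitial nor cofinal in that block, and both $y$ and $y'$ split the block. The second assertion holds because neither point splits the $\alpha$-block containing $y'\sm y$. In that case we call $y,y'$ \emph{twins}. By $(*)$, a point has at most one twin, and each $K_\alpha$ contains only countably many twins.

Next we define countably many covers of $K^2$, each by two closed sets. First, for every chain $C_m$, take
\begin{gather*}
\{(x,y):\forall(a,b)\in C_m\ (a\in x\Rightarrow b\in y)\},\\
\{(x,y):\forall(a,b)\in C_m\ (b\in y\Rightarrow a\in x)\}.
\end{gather*}
A point outside both sets would give two incomparable elements of $C_m$.

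Second, let $\Xi_\alpha$ be the countable set of triples $(a,b,d)\in A_{\alpha+1}^3$ such that $a<b$ lie in one $\alpha$-block. Put $W_{ab}=\{x\in K:a\in x,\ b\notin x\}$. Suppose that $(a,b,d)\in\Xi_\alpha$ and $(a',b',d')\in\Xi_\beta$, where $\alpha<\beta$, and that $W_{ab}$ meets $W_{a'b'}$. Since $[a',b']$ contains neither $a$ nor $b$, we get $a<a'<b'<b$. So $(a,b)$ and $(a',b')$ are incomparable.

Divide $\bigcup_\alpha\Xi_\alpha$ into countably many classes, so that each class has at most one triple from each $\Xi_\alpha$ and all its pairs $(a,b)$ lie in one chain $C_m$. Within a class $\Xi$ the sets $W_{ab}$ are pairwise disjoint. Hence the closed sets
\begin{gather*}
\{(x,y):\forall(a,b,d)\in\Xi\ (x\in W_{ab}\Rightarrow d\in y)\},\\
\{(x,y):\forall(a,b,d)\in\Xi\ (x\in W_{ab}\Rightarrow d\notin y)\}
\end{gather*}
cover $K^2$. Third, take the same covers with $x$ and $y$ interchanged.

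Enumerate all these covers as $\{D_t^0,D_t^1\}$, $t<\omega$, and put
\[Z=\{(x,y,z)\in K^2\times2^\omega:(x,y)\in D_t^{z(t)}\text{ for all }t\}.\]
The compact space $Z$ projects onto $K^2$, so $C(K^2)\hra C(Z)$. It has two further properties.
\begin{enumerate}[(Z1)]
\item If $x\subsetneq x'$ and $y\subsetneq y'$, then $(x',y,z)$ and $(x,y',z)$ are not both in $Z$.
\item If $(x,y,z),(x,y',z)\in Z$, then $y\cap A_{\rho(x)}=y'\cap A_{\rho(x)}$. The same holds with the first two coordinates interchanged.
\end{enumerate}
For (Z1), use a chain containing a pair from $(x'\sm x)\times(y'\sm y)$. For (Z2), let $d\in A_{\alpha+1}$ with $\alpha<\rho(x)$. Then $x$ splits an $\alpha$-block, so $x\in W_{ab}$ for some $(a,b,d)\in\Xi_\alpha$. Hence $x$ and $z$ determine whether $d\in y$.

Let $\pi_1(x,y,z)=(x,z)$ and $\pi_2(x,y,z)=(y,z)$. We show that the operator
\[C(K\times2^\omega)^2\to C(Z),\qquad(f,g)\mapsto f\circ\pi_1+g\circ\pi_2,\]
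is onto. This will finish the proof, as its domain is isomorphic to $C(K\times2^\omega)$. We bound the adjoint from below, by a method familiar from the study of sums of two algebras \cite{St78,MO83}.

Let $\mu$ be a Radon measure on $Z$ whose images under $\pi_1$ and $\pi_2$ have norm at most $1$. By Fact \ref{f:support}, it is concentrated on $Z\cap(K_\gamma^2\times2^\omega)$ for some $\gamma<\omega_1$. Partition this set into four Borel sets:
\begin{itemize}
\item $B_1$, where $\rho(y)<\rho(x)$, and $B_2$, where $\rho(x)<\rho(y)$;
\item $B_4$, where $\rho(x)=\rho(y)$ and $y$ has a twin $y'$ with $(x,y',z)\in Z$;
\item $B_3$, the remaining points.
\end{itemize}
Each point of $B_l$ is separated from all other points of $B_l\cup\dots\cup B_4$ by $\pi_1$ if $l$ is odd, and by $\pi_2$ if $l$ is even. For $l\le3$ this follows from (Z2) and $(*)$. For $l=4$ it follows from (Z1) and the uniqueness of twins. By inner regularity, $|\mu|(B_l)$ is therefore at most the norm of the corresponding image of $\mu|(B_l\cup\dots\cup B_4)$. Thus
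\[|\mu|(B_l)\le1+\sum_{l'<l}|\mu|(B_{l'}),\]
and $\|\mu\|\le15$.
\end{proof}

We do not know how special this example is.

\begin{question}
Does Theorem \ref{thm:main} hold for subspaces of quotients if no factor of $K$ contains a Countryman order?
\end{question}

\subsection{Remarks on weight and character}
Our results extend to higher cardinals. Part (2) below is the statement on surjections from \cite[Section 5]{Ko25}, now proved without the derivative.

\begin{proposition}
Let $K,L$ be finite products of compact lines, and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $C(K)\hra C(L)$ or $C(L)\onto C(K)$, then $L$ has at least as many factors of weight greater than $\kappa$ as $K$ has.
\item If $C(L)\onto C(K)$, then the same holds with character in place of weight.
\end{enumerate}
In particular, the isomorphism type of $C(K)$ determines the weights of the nonmetrizable factors of $K$, with multiplicities.
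\end{proposition}

\begin{proof}
First let $\kappa=\omega$. Then (1) follows from Theorem \ref{thm:main}(1), with the metrizable factors of $L$ absorbed into $E$.

For (2), let $m$ factors of $L$ fail to be first countable. We show by induction on $l$, for all $L$, that an $\ell_1$-map $[0,\omega_1)^l\to C(L)^*$ can exist only if $l\le m$. For $l\ge1$, Lemma \ref{l:red-sur} gives an $\ell_1$-map $[0,\omega_1)^{l-1}\to Y^*$; in particular $m\ge1$. This map involves at most $\omega_1$ summands $C(\wh L(j))$ of $Y$. Each $\wh L(j)$ that occurs has $m-1$ factors which are not first countable. Taking finite ordered sums of factors, we embed all these $\wh L(j)$ into one product $L'$ with the same property. Since $C(\bS)\onto c_0(\omega_1)$, we obtain an $\ell_1$-map $[0,\omega_1)^{l-1}\to C(\bS\times L')^*$. So $l-1\le m-1$.

For general $\kappa$, collapse $\kappa$ to $\omega$ with finite conditions. This forcing has size $\kappa$ and turns $\kappa^+$ into $\omega_1$. In the ground model, represent each factor $P$ as a chain in a cube $[0,1]^\Phi$, using a separating family $\Phi$ of nondecreasing continuous functions of the least possible size. In the extension, the closure $P^*$ of this chain is a compact chain, hence a compact line. Let $K^*,L^*$ be the corresponding products.

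Rational polynomials in the coordinates are dense, and have the same norms, in the old and the new function spaces. Thus $C(K^*)$ and $C(L^*)$ are the completions of the ground model spaces $C(K)$ and $C(L)$. An embedding extends to an embedding. A surjection extends to a surjection, as the image of the unit ball remains dense in a ball.

If $P$ has weight at most $\kappa$, then $\Phi$ becomes countable and $P^*$ is metrizable. Otherwise $C(P)$ has a $1$-separated subset of size $\kappa^+$, so $P^*$ is not metrizable.

Finally, $P$ has character greater than $\kappa$ exactly when it contains a strictly monotone $\kappa^+$-sequence, and then $P^*$ is not first countable. Conversely, a strictly monotone $\omega_1$-sequence in $P^*$ yields one in its dense subset $P$. A single condition decides $\kappa^+$ of the terms, which gives a strictly monotone $\kappa^+$-sequence in the ground model. It remains to apply the case $\kappa=\omega$ in the extension.
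\end{proof}

\end{document}
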